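\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def\m{{\operatorname{m}}}
\def\d{{\operatorname{d}}}
\def\ii{{\mathrm{i}}}
\def\e{{\mathrm{e}}}

\numberwithin{equation}{section}

\begin{document}

\title{Mahler measures of conductor $24$ and Legendre's modular equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We will give a short proof of Boyd's formulas for the Mahler measures
of $k+x+1/x+y+1/y$ at $k=2$ and $k=8$. Both measures, and the
derivative at $0$ of the $L$-function of $X_0(24)$, turn out to be
multiples of one line integral along Legendre's curve
$\sqrt{\sin\alpha\sin\beta}+\sqrt{\cos\alpha\cos\beta}=1$. The proof
uses Jacobi's theta function identities, a substitution of Rogers and
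Zudilin, and trigonometry.
\end{abstract}

\section{History and introduction}\label{intro}

Our aim is to evaluate two Mahler measures of genus-one curves by a
single calculation, which can be checked by hand. The (logarithmic)
Mahler measure of a nonzero Laurent polynomial $P(x,y)$ is the average
\[
\m(P)=\int_0^1\!\!\int_0^1
\log\left|P\left(\e^{2\pi\ii t_1},\e^{2\pi\ii t_2}\right)\right|
\d t_1\,\d t_2 ,
\]
and we will be concerned with the family
\[
m(k):=\m\left(k+x+\frac1x+y+\frac1y\right).
\]

Deninger \cite{D} connected $m(1)$ with the $L$-function of an elliptic
curve through Beilinson's conjectures. Boyd \cite{Bo} and
Rodriguez-Villegas \cite{RV} then found many numerical relations of the
same type for other values of $k$. The values $k=2$, $8$ and $3\sqrt2$
all lead to the $L$-function of
\[
E:\quad Y^2=X(X+1)(X+4),
\]
which is the modular curve $X_0(24)$. This is the model over
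$\mathbb{Q}$ that is meant by the notation $E_{3\sqrt2}$ in \cite{LR}.
One passes from $3\sqrt2+x+1/x+y+1/y=0$ to $E$ by setting $X=-2/(xy)$
and $Y=\sqrt2\,(y-x)(1+xy)/(xy)^2$. We will prove the main theorem of
Lal\'{\i}n and Rogers \cite{LR}, which was conjectured by Boyd.

\begin{theorem}\label{main}
For the curve $E=E_{3\sqrt2}$ of conductor $24$, we have
\begin{align}
\m\left(2+x+\frac1x+y+\frac1y\right)&=L'(E,0),\label{eq:m2}\\
\m\left(8+x+\frac1x+y+\frac1y\right)&=4L'(E,0).\label{eq:m8}
\end{align}
\end{theorem}

Let us recall the earlier proofs. Lal\'{\i}n and Rogers showed that
$m(8)=4m(2)=\frac85m(3\sqrt2)$. They used two functional equations for
$m(k)$, one of them due to Kurokawa and Ochiai \cite{KO}, and a
relation between elliptic regulators. For the link with $L'(E,0)$ they
quoted work of Rodriguez-Villegas, which rests on Beilinson's theorem
for modular curves.

Rogers and Zudilin \cite{RZ1} later proved Theorem \ref{main}, with the
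exact rational factors, without $K$-theory. They wrote the cusp form of
$E$ as a product of two Eisenstein series of weight one, and introduced
a substitution which exchanges summation indices between the two
factors. After a modular parametrization along a complex path, and a
deformation of that path, they arrived at
\[
L(E,2)=-\frac{\pi}{48}\int_0^{1/2}
\frac{\sqrt{(1-2p)(2-p)}}{(1-p^2)\sqrt p}\,
\log\frac{p^3(2-p)}{1-2p}\,\d p .
\]
To recognize a Mahler measure here, they inserted a parameter into the
integral and carried out a hypergeometric reduction.

Their substitution also underlies the formula of Mellit and Brunault
for the regulator of two modular units (see \cite{Z2}, and \cite{Br}
for an extension). Zudilin \cite[Example 3]{Z2} deduced Eq.
\eqref{eq:m2} from that formula. Besides the general theorem, this
requires a parametrization of the curve by modular units of level $24$,
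the location of the integration path, and the identification of a
combination of Eisenstein products with the cusp form. Eq.
\eqref{eq:m8} then needs the separate relation $m(8)=4m(2)$, for which
Guillera and Rogers \cite{GR} sought a WZ proof without success.

We will avoid regulators, modular units, functional equations for
$m(k)$, and hypergeometric functions. Let $\gamma$ be the arc
\begin{equation}\label{eq:curve}
\sqrt{\sin\alpha\sin\beta}+\sqrt{\cos\alpha\cos\beta}=1,
\qquad 0<\beta<\alpha<\frac{\pi}{2},
\end{equation}
oriented from $(0,0)$ to $(\frac\pi2,\frac\pi2)$, and let
\begin{equation}\label{eq:I}
I:=\int_\gamma
\left(\log\cos\beta\;\d\alpha-\log\cos\alpha\;\d\beta\right).
\end{equation}
Theorem \ref{main} is a consequence of the three evaluations
\begin{equation}\label{eq:three}
I=4\pi L'(E,0),\qquad I=\pi\,m(8),\qquad I=4\pi\,m(2).
\end{equation}
We will prove the first in Section \ref{qseries}. In Section \ref{trig}
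we will obtain the other two by subtracting from $I$, and adding to
$I$, the integral of
$\log\cos\alpha\,\d\alpha-\log\cos\beta\,\d\beta$, which is plainly
zero.

The closest earlier work is \cite{RZ1}. The substitution in Proposition
\ref{exchange} is the one invented there, and we will carry it out in
full. It was applied to similar Eisenstein series for conductor $32$ in
\cite{Z1}. Integrals of a logarithm against an angle along a modular
equation, followed by Jensen's formula, occur for conductor $15$ in
\cite{RZ2}. The theta function identities that we use are classical.
Our contribution is to start from the antisymmetric decomposition
\eqref{eq:split} of the cusp form, which leads straight to $I$, and to
observe that $I$ gives both Mahler measures at once.

\section{The $L$-value and $q$-series}\label{qseries}

We begin by listing the results that we will quote. Write
$(x;q)_\infty=(1-x)(1-xq)(1-xq^2)\cdots$. The cusp form attached to $E$
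is \cite{MO}
\[
f(q)=q\,(q^2;q^2)_\infty(q^4;q^4)_\infty
(q^6;q^6)_\infty(q^{12};q^{12})_\infty .
\]
Thus $\pi^{-s}\Gamma(s)L(E,s)=\int_0^\infty f(\e^{-\pi t})t^{s-1}\d t$
for all $s$, and letting $s\to0$ gives
\begin{equation}\label{eq:mellin}
L'(E,0)=\int_0^\infty f\left(\e^{-\pi t}\right)\frac{\d t}{t}.
\end{equation}

We also need the basic properties of the theta functions
\begin{equation}\label{eq:products}
\begin{split}
\varphi(q)&=\sum_{a\in\mathbb{Z}}q^{a^2}
=(-q;q^2)_\infty^2(q^2;q^2)_\infty,\\
\psi(q)&=\sum_{a\ge0}q^{a(a+1)/2}
=\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty}.
\end{split}
\end{equation}
\emph{From now on the summation indices $j,n,r,s$ run over the positive
odd integers}, and $\chi(j)=(-1)^{(j-1)/2}$. For $|q|<1$ we have
\begin{align}
\varphi^2(q)&=\varphi^2(q^2)+4q\psi^2(q^4),\label{eq:dissect}\\
\varphi^4(q)&=\varphi^4(-q)+16q\psi^4(q^2),\label{eq:quartic}\\
q\psi^2(q^4)&=\sum_{j,n}\chi(j)q^{jn},\label{eq:twosquares}
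\end{align}
the last formula being the odd part of the two-squares theorem. If
$q=\e^{-\pi t}$ with $t>0$, then
\begin{equation}\label{eq:inversion}
\varphi^2\left(\e^{-\pi/t}\right)=t\,\varphi^2(q),\qquad
\varphi^2\left(-\e^{-\pi/t}\right)=4t\,q^{1/2}\psi^2(q^2).
\end{equation}
Equations \eqref{eq:products} through \eqref{eq:inversion} go back to
Jacobi, and can be found in \cite[Chapters 16 and 17]{Be}.

\subsection{The modular angle}

\begin{definition}
For $t>0$ and $q=\e^{-\pi t}$, the modular angle
$\theta(t)\in(0,\frac\pi2)$ is given by
\[
\cos\theta(t)=\frac{\varphi^2(-q)}{\varphi^2(q)},\qquad
\sin\theta(t)=\frac{4q^{1/2}\psi^2(q^2)}{\varphi^2(q)}.
\]
\end{definition}

The two conditions are compatible by Eq. \eqref{eq:quartic}, and Eq.
\eqref{eq:inversion} shows that
\begin{equation}\label{eq:complement}
\theta(t)+\theta(1/t)=\frac\pi2 .
\end{equation}
The next two expansions are also due to Jacobi \cite{J}.

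\begin{proposition}
If $q=\e^{-\pi t}$, then
\begin{equation}\label{eq:series}
\log\cos\theta(t)=-8\sum_{j,n}\frac{q^{jn}}{n},\qquad
\theta(t)=4\sum_{j,n}\chi(jn)\frac{q^{jn/2}}{n}.
\end{equation}
In particular $\theta'(t)<0$, and $\theta$ decreases from $\frac\pi2$
to $0$.
\end{proposition}

\begin{proof}
For $|z|<1$, the product for $\varphi$ gives
\[
\frac{\varphi^2(z)}{\varphi^2(-z)}
=\prod_{j}\left(\frac{1+z^j}{1-z^j}\right)^4
=\exp\Bigl(8\sum_{j,n}\frac{z^{jn}}{n}\Bigr).
\]
The first expansion is the case $z=q$. Now take $z=\ii q^{1/2}$. By Eq.
\eqref{eq:dissect} we have
$\varphi^2(\pm z)=\varphi^2(q)\e^{\pm\ii\theta(t)}$, so the left-hand
side is $\e^{2\ii\theta(t)}$. Since $\ii^{jn}=\ii\chi(jn)$, the second
expansion holds modulo $\pi$. Both of its sides are continuous and tend
to $0$ as $t\to\infty$, so they are equal. The last assertion follows
from the first expansion and Eq. \eqref{eq:complement}.
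\end{proof}

\begin{proposition}\label{exchange}
Let $b,c>0$ and $q=\e^{-\pi t}$. Then
\begin{equation}\label{eq:exchange}
\int_0^\infty q^b\psi^2(q^{4b})\,\varphi^2(-q^c)\,\frac{\d t}{t}
=\frac1{4\pi}\int_{t=0}^{\infty}\log\cos\theta(bt)\;\d\theta(ct),
\end{equation}
and both integrals converge absolutely.
\end{proposition}

\begin{proof}
Equations \eqref{eq:twosquares} and \eqref{eq:inversion} give
\[
q^b\psi^2(q^{4b})=\sum_{j,n}\chi(j)\e^{-\pi jnbt},\qquad
\varphi^2(-q^c)=\frac4{ct}\sum_{r,s}\chi(r)\e^{-\pi rs/(2ct)} .
\]
Hence the left-hand side of Eq. \eqref{eq:exchange} equals
\[
4\sum_{j,n,r,s}\chi(jr)\int_0^\infty
\exp\left(-\pi jnbt-\frac{\pi rs}{2ct}\right)\frac{\d t}{ct^2}.
\]
This sum of integrals converges absolutely, because
$\sum_{j,n}\e^{-jnw}\le\sum_{N\ge1}N\e^{-Nw}=\frac14\sinh^{-2}(w/2)$
for $w>0$. Following Rogers and Zudilin, replace $t$ by $st/j$ in each
term. No term changes its value, so we may again interchange summation
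and integration, and we obtain
\[
4\int_0^\infty
\Bigl(\sum_{n,s}\frac{\e^{-\pi nsbt}}{s}\Bigr)
\Bigl(\sum_{j,r}\chi(jr)\frac{j\,\e^{-\pi jr/(2ct)}}{ct^2}\Bigr)\d t .
\]
By Eq. \eqref{eq:series} the first factor is
$-\frac18\log\cos\theta(bt)$. Equations \eqref{eq:complement} and
\eqref{eq:series} also show that
\[
\theta(ct)=\frac\pi2-4\sum_{j,r}\chi(jr)\frac{\e^{-\pi jr/(2ct)}}{r},
\]
so the second factor is $-\frac1{2\pi}\frac{\d}{\d t}\theta(ct)$.
\end{proof}

\subsection{The modular equation of degree three}

The first identity below is Legendre's modular equation
\cite[Chapter 19, Entry 5]{Be}. We include its standard proof, since
the same computation decomposes $f$.

\begin{proposition}
For $|q|<1$ we have
\begin{gather}
\varphi(q)\varphi(q^3)-\varphi(-q)\varphi(-q^3)=4q\psi(q^2)\psi(q^6),
\label{eq:legendre}\\
f(q)=q\psi^2(q^4)\,\varphi^2(-q^3)-q^3\psi^2(q^{12})\,\varphi^2(-q).
\label{eq:split}
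\end{gather}
\end{proposition}

\begin{proof}
The ring $\mathbb{Z}[\e^{2\pi\ii/3}]$ has three nonzero classes modulo
$2$. Multiplication by $\e^{2\pi\ii/3}$ permutes them cyclically and
preserves norms. One class consists of the numbers $a+b\sqrt{-3}$ with
$a,b\in\mathbb{Z}$ and $a+b$ odd, and the other two together consist of
those with $a,b\in\mathbb{Z}+\frac12$. Therefore
\begin{equation}\label{eq:odd}
\sum_{\substack{a,b\in\mathbb{Z}\\ a+b\text{ odd}}}q^{a^2+3b^2}
=\frac12\sum_{a,b\in\mathbb{Z}+\frac12}q^{a^2+3b^2}
=2q\psi(q^2)\psi(q^6).
\end{equation}
The left-hand side is the odd part of $\varphi(q)\varphi(q^3)$, so this
proves Eq. \eqref{eq:legendre}.

Now consider
$\varphi(q)\varphi(-q^3)=\sum_{a,b\in\mathbb{Z}}(-1)^bq^{a^2+3b^2}$.
When $a+b$ is odd we have $\ii^{a^2+3b^2}=\ii(-1)^b$. Replacing $q$ by
$\ii q$ in Eq. \eqref{eq:odd}, we see that the odd part of this series
is $2q\psi(-q^2)\psi(-q^6)$. Its even part comes from the terms with
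$a,b$ both even or both odd, and by Eq. \eqref{eq:legendre} it equals
\[
\varphi(q^4)\varphi(q^{12})-4q^4\psi(q^8)\psi(q^{24})
=\varphi(-q^4)\varphi(-q^{12}).
\]
Eq. \eqref{eq:products} gives
$\psi(-q)\varphi(-q^2)=(q;q)_\infty(q^2;q^2)_\infty$, so the product of
the even and odd parts is $2f(q)$. It follows that
\[
\varphi^2(q)\varphi^2(-q^3)-\varphi^2(-q)\varphi^2(q^3)=8f(q).
\]
Finally, $\varphi^2(q)=\varphi^2(-q)+8q\psi^2(q^4)$ by Eq.
\eqref{eq:dissect}. Using this to eliminate $\varphi^2(q)$ and
$\varphi^2(q^3)$ yields Eq. \eqref{eq:split}.
\end{proof}

Put $\alpha=\theta(t)$ and $\beta=\theta(3t)$, so that
$0<\beta<\alpha<\frac\pi2$. Dividing Eq. \eqref{eq:legendre} by
$\varphi(q)\varphi(q^3)$ turns it into Eq. \eqref{eq:curve}. As $t$
\emph{decreases} from $\infty$ to $0$, the sum $\alpha+\beta$ increases
from $0$ to $\pi$. A point of $\gamma$ is determined by this sum (see
the first identity in Eq. \eqref{eq:uv} below), so we have parametrized
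$\gamma$ with its orientation. By Proposition \ref{exchange}, both
$\log\cos\alpha$ and $\log\cos\beta$ are absolutely integrable on
$\gamma$ against both $\d\alpha$ and $\d\beta$.

\begin{corollary}\label{Lvalue}
We have $I=4\pi L'(E,0)$.
\end{corollary}

\begin{proof}
Insert Eq. \eqref{eq:split} into Eq. \eqref{eq:mellin}, and apply
Proposition \ref{exchange} with $(b,c)=(1,3)$ and $(b,c)=(3,1)$. This
gives
\[
4\pi L'(E,0)=\int_{t=0}^{\infty}
\left(\log\cos\alpha\;\d\beta-\log\cos\beta\;\d\alpha\right),
\]
which is $I$ after reversing the direction of integration.
\end{proof}

\section{A trigonometric explanation}\label{trig}

It remains to explain why one integral produces two different Mahler
measures. We will see that $m(8)$ and $m(2)$ are integrals over the
same arc $\sin u=2\sin v$, with the roles of $u$ and $v$ exchanged, and
that this arc is one half of $\gamma$.

\subsection{Jensen's formula}

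\begin{proposition}\label{jensen}
For $k>0$ we have
\[
m(k)=\frac2\pi\int\log\cot\frac b2\;\d a,
\]
where the integral is taken along the arc $4\sin a=k\sin b$ in the
square $0\le a,b\le\frac\pi2$, starting from the origin.
\end{proposition}

\begin{proof}
The map $(x,y)\mapsto(xy,y/x)$ preserves the Haar measure of the torus,
so $m(k)=\m\left(k+(x+1/x)(y+1/y)\right)$. Write $x+1/x=\pm2\sin a$,
where $a$ is uniformly distributed in $[0,\frac\pi2]$, and absorb the
sign into $y$. Since $\int_0^{\pi/2}\log(2\sin a)\,\d a=0$, we find
that
\[
m(k)=\frac2\pi\int_0^{\pi/2}
\m\left(y+\frac1y+\frac{k}{2\sin a}\right)\d a .
\]
We evaluate the integrand by Jensen's formula. If $4\sin a\ge k$, then
both zeros in $y$ have modulus one, and the integrand vanishes.
Otherwise $k/(2\sin a)=2/\sin b$, the zeros are $-\cot\frac b2$ and
$-\tan\frac b2$, and the integrand is $\log\cot\frac b2$.
\end{proof}

Let $\gamma_0$ be the arc $\sin u=2\sin v$ from $(u,v)=(0,0)$ to
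$(\frac\pi2,\frac\pi6)$. Taking $(a,b)=(u,v)$ when $k=8$, and
$(a,b)=(v,u)$ when $k=2$, we obtain
\begin{equation}\label{eq:pair}
m(8)=\frac2\pi\int_{\gamma_0}\log\cot\frac v2\;\d u,\qquad
m(2)=\frac2\pi\int_{\gamma_0}\log\cot\frac u2\;\d v .
\end{equation}

\subsection{The values $m(2)$ and $m(8)$}

On $\gamma$ we will use the coordinates
\[
u=\alpha+\beta\in(0,\pi),\qquad
v=\frac{\alpha-\beta}{2}\in\left(0,\frac\pi4\right).
\]
The first of the following forms of Legendre's equation was recorded by
Ramanujan \cite[Chapter 19, Entry 5]{Be}.

\begin{proposition}
Eq. \eqref{eq:curve} implies that
\begin{equation}\label{eq:uv}
\sin u=2\sin v,\qquad
\cot\alpha\cot\beta=\cot^4\frac u2,\qquad
\frac{\tan\alpha}{\tan\beta}=\cot^2\frac v2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $C=\sqrt{\cos\alpha\cos\beta}$ and $S=\sqrt{\sin\alpha\sin\beta}$.
Then $C+S=1$ and $C^2-S^2=\cos u$, so $C=\cos^2\frac u2$ and
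$S=\sin^2\frac u2$. This gives the second identity. The first follows
from
\[
2\sin^2v=1-\cos(\alpha-\beta)=1-C^2-S^2=2CS=\tfrac12\sin^2u,
\]
and then
\[
\frac{\tan\alpha}{\tan\beta}=\frac{\sin u+\sin2v}{\sin u-\sin2v}
=\frac{1+\cos v}{1-\cos v}=\cot^2\frac v2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\alpha$ and $\beta$ run from $0$ to $\frac\pi2$ along $\gamma$,
so
\[
\int_\gamma
\left(\log\cos\alpha\;\d\alpha-\log\cos\beta\;\d\beta\right)=0 .
\]
Subtracting this from Eq. \eqref{eq:I}, or adding it, we get
\begin{equation}\label{eq:twoways}
I=\int_\gamma\log\frac{\cos\beta}{\cos\alpha}\;\d u,\qquad
I=2\int_\gamma\log(\cos\alpha\cos\beta)\;\d v .
\end{equation}
By Eq. \eqref{eq:uv}, the half of $\gamma$ on which $u\le\frac\pi2$ is
$\gamma_0$. The reflection
$(\alpha,\beta)\mapsto(\frac\pi2-\beta,\frac\pi2-\alpha)$ preserves Eq.
\eqref{eq:curve} and sends $(u,v)$ to $(\pi-u,v)$, so it maps
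$\gamma_0$ onto the other half with the orientation reversed. It
replaces $(\cos\alpha,\cos\beta)$ by $(\sin\beta,\sin\alpha)$. We use
it to fold both integrals in Eq. \eqref{eq:twoways} onto $\gamma_0$,
and then apply equations \eqref{eq:uv} and \eqref{eq:pair}:
\begin{align*}
I&=\int_{\gamma_0}\log\frac{\tan\alpha}{\tan\beta}\;\d u
=2\int_{\gamma_0}\log\cot\frac v2\;\d u=\pi\,m(8),\\
I&=2\int_{\gamma_0}\log(\cot\alpha\cot\beta)\;\d v
=8\int_{\gamma_0}\log\cot\frac u2\;\d v=4\pi\,m(2).
\end{align*}
Since $I=4\pi L'(E,0)$ by Corollary \ref{Lvalue}, we conclude that
$m(8)=4L'(E,0)$ and $m(2)=L'(E,0)$.
\end{proof}

\section{Conclusion}

We have obtained both of Boyd's formulas from the single integral $I$.
Theta functions are needed only to reach the $L$-value. Indeed,
$\gamma$ has the elementary parametrization
$\alpha,\beta=\frac u2\pm\arcsin\left(\frac12\sin u\right)$, so Section
\ref{trig} proves $m(8)=4m(2)$ by Jensen's formula and changes of
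variables alone.

Proposition \ref{exchange} holds for all $b$ and $c$, whereas the
trigonometry in Section \ref{trig} is special to degree three. This
suggests a question.

\medskip
\noindent\textbf{Open Problem:} For which other integers $N$ can the
integral in Eq. \eqref{eq:I}, taken along the curve
$(\alpha,\beta)=(\theta(t),\theta(Nt))$, be expressed through values of
$m(k)$ at algebraic arguments? A natural first case is $N=7$, where the
curve satisfies
$(\sin\alpha\sin\beta)^{1/4}+(\cos\alpha\cos\beta)^{1/4}=1$.

\end{document}
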